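\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ii}{\mathrm{i}}
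\newcommand{\Dv}{\mathrm{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Sharp Measurement Bounds for Learning Quantum Channels and Lindbladians via Low-Rank Matrix Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning a quantum channel or a Lindbladian of low Choi rank is a matrix sensing problem. With Pauli measurements, its uniform guarantees have rested on Liu's $O(rd\log^6 d)$ bound for the restricted isometry property (RIP). We determine the exact order: $\Theta(\delta^{-2}rd\log d\log(ed/r))$ independent random Pauli measurements are necessary and sufficient for the RIP of rank $r\ge2$ and small distortion $\delta$ on $d\times d$ matrices. For a rank-$r$ superoperator on an $N$-dimensional system, this lowers the $O(rN^2\log^6N)$ measurements in the random and blockwise designs of Lang and Lu to $O(rN^2\log^2N)$. We find the threshold for uniform recovery in each design up to a constant factor. We also give two non-Pauli designs that attain the optimal count $O(rN^2)$. One recovers all rank-$r$ superoperators at once. The other is a blockwise design with a stable closed-form reconstruction, which works for every rank and needs no assumption on the blocks.
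\end{abstract}

\tableofcontents

\section{Introduction}

To calibrate a quantum device, one has to infer its dynamics from expectation values. Evolution over a fixed time is described by a quantum channel, that is, a completely positive and trace-preserving map. Markovian evolution in continuous time is generated by a Lindbladian
\[
\mL\rho=-\ii[H,\rho]+\sum_{k=1}^{N_J}\Big(J_k\rho J_k^\dagger-\tfrac12\{J_k^\dagger J_k,\rho\}\Big).
\]
On an $N$-dimensional system, either object has about $N^4$ parameters. If there are few Kraus or jump operators, its Choi matrix has small rank $r$, and only $\Theta(rN^2)$ parameters remain.

Lang and Lu \cite{LL} treat both cases as the sensing of a Hermitian, possibly indefinite, matrix. They analyze a random Pauli design and introduce a blockwise design, which measures only the first block row of the Choi matrix. Both are guaranteed with $O(rN^2\log^6N)$ measurements. The blockwise design also requires the leading block to have rank $r$, which forces $r\le N$. The six logarithms come from Liu's theorem \cite{Liu} on the restricted isometry property (RIP) of Pauli measurements.

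In this work, we replace that theorem by a sharp one. Put
\begin{equation}\label{eq_Gamma}
\Gamma(r,d)=rd\,\log d\,\log(ed/r).
\end{equation}
For $2\le r\le d$ and any number $M$ of iid Pauli measurements on $\C^{d\times d}$, Theorems \ref{thm_upper} and \ref{thm_lower} show that the RIP constant $\delta_r$ satisfies
\begin{equation}\label{eq_main}
\min\{1,\delta_r\}\asymp\min\Big\{1,\sqrt{\Gamma(r,d)/M}\Big\}
\end{equation}
with probability tending to one as $d\to\infty$. The obstruction is not an artifact of the RIP. In both designs of \cite{LL}, a constant factor below our sufficient count there are two different channels of Kraus rank at most $r$ with identical data.

To remove the remaining logarithms, one must therefore change the measurements or the type of guarantee. We show that $O(rN^2)$ generic pairs of states and observables suffice. We also introduce an anchored blockwise design, which recovers any given superoperator from $16rN^2$ measurements without iteration. Table \ref{tab_results} collects the counts. A guarantee is called \emph{uniform} if one draw of the measurements works for all targets simultaneously.

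\begin{table}[t]
\centering\small
\caption{Number of measurements for Choi rank $r$.}\label{tab_results}
\begin{tabular}{llll}
\toprule
Design & Earlier bound & This work & Guarantee\\
\midrule
Random Pauli & $O(rN^2\log^6N)$ \cite{FGLE,LL} & $\Theta(rN^2\log N\log\frac{eN^2}{r})$ & uniform\\[2pt]
First-row blockwise & $O(rN^2\log^6N)$ \cite{LL} & $\Theta(rN^2\log N\log\frac{eN}{r})$, $r\ge2$ & uniform, Assumption \ref{asmp}\\[2pt]
Random generic & $O(rN^2\log N)$ \cite{KKEG} & $\Theta(rN^2)$ & uniform\\[2pt]
Anchored blockwise & & $16rN^2$ & each fixed target\\
\bottomrule
\end{tabular}
\end{table}

Section \ref{sec_prelim} sets up the sensing problem and lists the known results that we use. Section \ref{sec_rip} proves \eqref{eq_main}. Section \ref{sec_design} treats the four designs, and Section \ref{sec_conclusion} discusses the scope of the results.

\subsection{Related works}

\subsubsection{Matrix sensing}
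Gross \cite{Gross} showed that $O(rd\log^2d)$ random Pauli coefficients recover one fixed matrix of rank $r$. Liu \cite{Liu} obtained the RIP, and hence uniform recovery, from $O(\delta^{-2}rd\log^6d)$ coefficients. This is the best bound we know of, and it is the one used in recent work \cite{QWZ,CHY}.

The commutative analogue is the sensing of $s$-sparse vectors by rows of an $n\times n$ Fourier or Walsh matrix. Bourgain \cite{Bourgain} and Haviv and Regev \cite{HR} studied it by splitting the measurements into amplitude levels. The closest work to our upper bound is that of Burstein, Iosevich and Krause \cite{BIK}. They run a single relative-entropy descent through all levels and count the records of its corrections. This gives the RIP with $O(\delta^{-5}s\log(2en/s)\log(2s/\delta))$ rows. They remark that $\delta^{-5}$ can be lowered to $\delta^{-2}\log(2/\delta)$, and they leave the sharp dependence on $\delta$ open.

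Lemma \ref{lem_descent} is a matrix version of their descent, with the matrix exponential updates of \cite{TRW,ACHKN}. The new step is Proposition \ref{prop_dev}. It writes the quadratic process as a telescoping sum whose terms are affine once the record is fixed, and this yields $\delta^{-2}$ with no extra factor. Our lower bound builds on the second-moment argument of B\l asiok et al.\ \cite{BLLMR} for Walsh matrices. We apply it to stabilizer groups, in a likelihood-ratio form that also captures the dependence on $\delta$ and accommodates trace preservation.

\subsubsection{Quantum process tomography}
Flammia et al.\ \cite{FGLE} applied Liu's theorem to Choi matrices. Kliesch et al.\ \cite{KKEG} proved uniform recovery of channels from $O(rN^2\log N)$ measurements drawn from $4$-designs. Theorem \ref{thm_generic} follows their small-ball approach and removes the logarithm for Haar states and Gaussian observables. Baldwin, Kalev and Deutsch \cite{BKD} identify unitary channels from $O(N^2)$ outcomes. The reconstruction in our anchored design is a Nystr\"om-type method \cite{TYUC}, whose analysis for tensor-product test vectors is due to Cama\~no et al.\ \cite{CEMT}. Our part there is to realize the sketch by blockwise measurements and to control the measurement noise.

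\subsubsection{Lindbladian learning}
Recent protocols learn the coefficients of a Lindbladian directly from time evolution \cite{ZG,CY}. We work instead in the model of \cite{LL}, where noisy derivatives of expectation values are given and the cost is their number. We make no claim about total evolution time or the number of experimental repetitions.

\section{Preliminary}\label{sec_prelim}

We write $\ip{A,B}=\tr(A^\dagger B)$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $A^+$ is the pseudoinverse. Logarithms are natural unless a base is shown. The letters $C,c$ denote positive absolute constants that may change from line to line. Throughout, $N,d\ge2$.

\subsection{Reshaping and observables}
Let $\mK$ be a Hermiticity-preserving linear map on $\C^{N\times N}$, and let $E_{kl}=e_ke_l^\dagger$. The Choi matrix of $\mK$ is the Hermitian matrix
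\[
\bK=\sum_{k,l=1}^NE_{kl}\otimes\mK(E_{kl}),\qquad\text{with blocks }\bK_{kl}=\mK(E_{kl}).
\]
By the rank of $\mK$ we mean $\rank\bK$. The map is a channel exactly when $\bK\succeq0$ and the partial trace over the second factor satisfies $\tr_2\bK=I$. Its rank is then the Kraus rank. A Lindbladian has rank at most $N_J+2$.

A measurement with Hermitian input $\rho_m$ and observable $O_m$ returns
\begin{equation}\label{eq_data}
b_m=\tr[O_m\mK(\rho_m)]+\xi_m=\ip{\overline\rho_m\otimes O_m,\bK}+\xi_m,\qquad m=1,\dots,M,
\end{equation}
where $\xi\in\R^M$ is noise. As in \cite{FGLE,LL}, Pauli matrices are allowed as inputs. Each is a linear combination of at most two density matrices.

\subsection{Matrix sensing}
\begin{definition}[RIP constant]
For a linear map $\mA:\C^{d\times d}\to\C^M$, let $\delta_r$ be the least $\delta\ge0$ such that $\big|\|\mA X\|_2^2-\|X\|_F^2\big|\le\delta\|X\|_F^2$ whenever $\rank X\le r$.
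\end{definition}

The next two lemmas are standard \cite{RFP,JMD,CP,TYUC}. We include proofs that cover complex matrices. Let $[B]_r$ denote a best rank-$r$ approximation of $B$ in Frobenius norm.

\begin{lemma}\label{lem_recovery}
Let $\rank X\le r$ and $y=\mA X+e$.
\begin{enumerate}
\item If $\delta_{3r}\le1/4$, the iteration
\begin{equation}\label{eq_svp}
X_0=0,\qquad X_{i+1}=[X_i+\mA^*(y-\mA X_i)]_r
\end{equation}
satisfies $\|X_i-X\|_F\le2^{-i}\|X\|_F+4\sqrt{2r}\,\|\mA^*e\|$. If, moreover, $e$ has iid $\mathcal N(0,\tilde\sigma^2)$ entries, then $\|\mA^*e\|\le C\tilde\sigma\sqrt d$ with probability at least $1-\exp(-d)$.
\item Suppose $\|\mA Z\|_2\ge\alpha\|Z\|_F$ for all Hermitian $Z$ with $\|Z\|_1\le\sqrt{8r}\|Z\|_F$. Let $X$ be Hermitian and $\|e\|_2\le\varepsilon$. If $\widehat X$ minimizes the trace norm among Hermitian matrices with $\|\mA\widehat X-y\|_2\le\varepsilon$, then $\|\widehat X-X\|_F\le2\varepsilon/\alpha$.
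\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $B$ be the matrix truncated in \eqref{eq_svp} and $Z=X_{i+1}-X$. From $\|B-X_{i+1}\|_F\le\|B-X\|_F$ we get
\[
\|Z\|_F^2\le2\re\ip{B-X,Z}=2\re\ip{(I-\mA^*\mA)(X_i-X)+\mA^*e,\,Z}.
\]
The span of $X,X_i,X_{i+1}$ consists of matrices of rank at most $3r$, so the compression of $I-\mA^*\mA$ to it has norm at most $1/4$. Hence $\|Z\|_F\le\frac12\|X_i-X\|_F+2\sqrt{2r}\|\mA^*e\|$, and we iterate. For unit vectors $u,v$, the variable $\re\ip{\mA(uv^\dagger),e}$ is Gaussian with variance at most $\frac54\tilde\sigma^2$. A union bound over two $\frac14$-nets of size $9^{2d}$ gives the bound on $\|\mA^*e\|$.

2. Let $Z=\widehat X-X$, and let $Z_\perp$ be its compression to $\ker X$. Then $\|X\|_1\ge\|X+Z\|_1\ge\|X\|_1+\|Z_\perp\|_1-\|Z-Z_\perp\|_1$. Since $\rank(Z-Z_\perp)\le2r$, we have $\|Z\|_1\le2\|Z-Z_\perp\|_1\le\sqrt{8r}\|Z\|_F$. Finally, $\|\mA Z\|_2\le2\varepsilon$.
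\end{proof}

\begin{lemma}\label{lem_nystrom}
Let the columns of $U$ be an orthonormal basis of the range of $\bK$. If $U^\dagger\Omega$ has full row rank and $Y=\bK\Omega$, then $\bK=Y(\Omega^\dagger Y)^+Y^\dagger$.
\end{lemma}
\begin{proof}
Write $\bK=U\Sigma U^\dagger$ with $\Sigma$ invertible, and put $B=U^\dagger\Omega$. Then $Y=U\Sigma B$, $BB^+=I$, and $(\Omega^\dagger Y)^+=(B^\dagger\Sigma B)^+=B^+\Sigma^{-1}(B^+)^\dagger$. Multiplying gives the identity.
\end{proof}

\subsection{Probabilistic tools}
A \emph{standard Gaussian Hermitian matrix} is a standard Gaussian vector in the real space of Hermitian matrices with the Frobenius inner product. We use four published results. Only the first is needed for \eqref{eq_main}.
\begin{enumerate}
\item[(T1)] \emph{Talagrand's inequality} \cite{Bousquet}. Let $\mu_M$ be the empirical measure of $M$ iid samples from a distribution $\mu$ on a finite set. Let $\Phi$ be a class of real functions with $|\varphi|\le b$ and $\mu\varphi^2\le v$, and put $Z=\sup_{\varphi\in\Phi}|(\mu_M-\mu)\varphi|$. With probability at least $1-e^{-x}$,
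\[
Z\le2\E Z+C\sqrt{vx/M}+Cbx/M.
\]
\item[(T2)] \emph{Small-ball inequality} \cite{Mendelson}, \cite[Proposition 5.1]{Tropp}. Let $\bA_1,\dots,\bA_M$ be iid random vectors in a Euclidean space, $T$ a subset, and $\epsilon_m$ independent random signs. For $a,t>0$, with probability at least $1-e^{-t^2/2}$,
\[
\inf_{Z\in T}\Big(\sum_m\ip{\bA_m,Z}^2\Big)^{1/2}\ge a\sqrt M\inf_{Z\in T}\PP(|\ip{\bA_1,Z}|\ge2a)-\frac2{\sqrt M}\E\sup_{Z\in T}\sum_m\epsilon_m\ip{\bA_m,Z}-at.
\]
\item[(T3)] \emph{Haagerup--Thorbj\o rnsen inequality} \cite{HT,Pisier}. For fixed Hermitian $A_m\in\C^{N\times N}$ and independent standard Gaussian Hermitian $G_m\in\C^{N\times N}$,
\[
\E\Big\|\sum_mA_m\otimes G_m\Big\|\le C\sqrt N\Big\|\sum_mA_m^2\Big\|^{1/2}.
\]
The references treat $G_m$ with iid complex Gaussian entries. Taking Hermitian parts gives this form.
\item[(T4)] \emph{Oliveira's inequality} \cite[Theorem 1.1]{Oliveira}. Let $x_1,\dots,x_s\in\R^p$ be iid with finite fourth moments and $\E(v^\top x_1)^4\le16(\E(v^\top x_1)^2)^2$ for all $v$. If $s\ge C(p+\log(2/\eta))$, then with probability at least $1-\eta$ we have $\frac1s\sum_j(v^\top x_j)^2\ge\frac12\E(v^\top x_1)^2$ for all $v$.
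\end{enumerate}

\section{Restricted isometry property for Pauli measurements}\label{sec_rip}

Let $W_1,\dots,W_{d^2}$ be an orthonormal basis of $\C^{d\times d}$ that is incoherent, meaning $\|W_a\|\le\kappa/\sqrt d$. For $d=2^\nu$, the scaled Pauli matrices $P/\sqrt d$ with $P\in\{I,\sigma_x,\sigma_y,\sigma_z\}^{\otimes\nu}$ have $\kappa=1$. We draw labels $a_1,\dots,a_M$ independently and uniformly, and set
\begin{equation}\label{eq_A}
\mA X=\frac d{\sqrt M}\big(\ip{W_{a_m},X}\big)_{m=1}^M,\qquad\text{so that}\quad\E\|\mA X\|_2^2=\|X\|_F^2.
\end{equation}

\subsection{Upper bound}

\begin{theorem}\label{thm_upper}
Let $1\le r\le d$ and $t\ge0$, and put $\beta=\kappa\sqrt{(\Gamma(r,d)+rdt)/M}$. With probability at least $1-e^{-t}$,
\[
\big|\|\mA X\|_2^2-\|X\|_F^2\big|\le C(\beta+\beta^2)\qquad\text{for all $X$ with }\|X\|_F\le1,\ \|X\|_1\le\sqrt r.
\]
In particular, if $0<\delta\le1$ and $M\ge C\kappa^2\delta^{-2}\Gamma(r,d)$, then $\delta_r\le\delta$ with probability at least $1-1/d$.
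\end{theorem}

We first work with density matrices. Fix Hermitian matrices $B_1,\dots,B_L\in\C^{q\times q}$ with $\|B_a\|\le1$ and $L\ge2$. Let $\Dv(\rho\|\omega)=\tr\rho(\log\rho-\log\omega)$ be the relative entropy. For $h\ge1$, define
\[
\mS_h=\{\rho\succeq0:\tr\rho=1,\ \Dv(\rho\|I/q)\le h\},\qquad f_\rho(a)=\tr(B_a\rho).
\]
Put $\lambda_j=2^{-j}$ and $J=\lceil\log_2L\rceil$. The first lemma describes $f_\rho$ at all precisions $\lambda_j$ within one entropy budget.

\begin{lemma}\label{lem_descent}
To each $\rho\in\mS_h$ one can assign nonempty words $\gamma_1,\dots,\gamma_J$ over a fixed alphabet of size $2L+1$, and real functions $u_0=0,u_1,\dots,u_J$ on $[L]$, with the following properties.
\begin{enumerate}
\item The word $\gamma_j$ determines $j$, $u_{j-1}$ and $u_j$, by a rule that does not depend on $\rho$.
\item The lengths of the words satisfy $\sum_j\lambda_j^2|\gamma_j|\le4h$.
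\item $|f_\rho-u_j|\le3\lambda_j$ pointwise for $0\le j\le J$.
\item The increments $w_j=u_j-u_{j-1}$ satisfy $|w_j|\le9\lambda_j$ and $\sum_jw_j^2\le108f_\rho^2$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a Hermitian matrix $G$, initially zero, and the state $\omega=e^G/\tr e^G$. We run stages $j=1,\dots,J$ without resetting $G$. In stage $j$, as long as some $a$ satisfies $|\tr B_a(\rho-\omega)|>\lambda_j$, take the least such $a$ and let $s$ be the sign of $\tr B_a(\rho-\omega)$. Replace $G$ by $G+s\lambda_jB_a$ and write down the letter $(a,s)$. When no such $a$ remains, write a stop letter. Let $\gamma_j$ be everything written up to the end of stage $j$, and let $\omega_j$ be the state at that time.

Consider one update $\omega\to\omega'$ in stage $j$. We apply the Golden--Thompson inequality, and then Hoeffding's lemma for the spectral distribution of $B_a$ in the state $\omega$:
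\begin{align*}
\Dv(\rho\|\omega')-\Dv(\rho\|\omega)
&=-s\lambda_j\tr(B_a\rho)+\log\frac{\tr e^{G+s\lambda_jB_a}}{\tr e^G}
\le-s\lambda_j\tr(B_a\rho)+\log\tr(\omega e^{s\lambda_jB_a})\\
&\le-s\lambda_j\tr B_a(\rho-\omega)+\lambda_j^2/2\le-\lambda_j^2/2.
\end{align*}
The relative entropy starts at most at $h$ and stays nonnegative. So every stage ends, and the numbers $k_j$ of updates satisfy $\sum_jk_j\lambda_j^2\le2h$. Since $|\gamma_j|=j+\sum_{i\le j}k_i$,
\[
\sum_j\lambda_j^2|\gamma_j|\le\frac49+\frac43\sum_ik_i\lambda_i^2\le4h.
\]

Let $u_j(a)=f_{\omega_j}(a)$ if $|f_{\omega_j}(a)|>2\lambda_j$, and $u_j(a)=0$ otherwise. Replaying $\gamma_j$ recovers $\omega_1,\dots,\omega_j$, which proves property 1. The stopping rule gives $|f_\rho-f_{\omega_j}|\le\lambda_j$. Together with $|f_\rho|\le1$ for $j=0$, this proves property 3, and hence $|w_j|\le9\lambda_j$. If $w_j(a)\ne0$, then $u_j(a)$ or $u_{j-1}(a)$ is nonzero, so $|f_\rho(a)|>\lambda_j$. Therefore
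\[
\sum_jw_j(a)^2\le81\sum_{j:\,\lambda_j<|f_\rho(a)|}\lambda_j^2\le108f_\rho(a)^2.\qedhere
\]
\end{proof}

Now let $a_1,\dots,a_M$ be iid with law $\mu$ on $[L]$. Write $\Delta=\mu_M-\mu$ and $\|w\|_\mu^2=\mu w^2$. Processes that are linear in $\rho$ can be bounded directly.

\begin{lemma}\label{lem_linear}
For every fixed $w:[L]\to\R$, we have $\E\sup_{\rho\in\mS_h}|\Delta(wf_\rho)|\le4\|w\|_\mu\sqrt{h/M}$.
\end{lemma}
\begin{proof}
By symmetrization, the left side is at most $\frac2M\E\sup_\rho|\tr\rho Y|$, where $Y=\sum_m\epsilon_mw(a_m)B_{a_m}$. For $\theta>0$, nonnegativity of $\Dv(\rho\|e^{\pm\theta Y}/\tr e^{\pm\theta Y})$ gives
\[
\theta\sup_{\rho\in\mS_h}|\tr\rho Y|\le h+\log\big(q^{-1}\tr e^{\theta Y}+q^{-1}\tr e^{-\theta Y}\big).
\]
Condition on the labels and put $v=\sum_mw(a_m)^2$. Applying Golden--Thompson once for each sign gives
\[
\E_\epsilon\tr e^{\pm\theta Y}\le q\prod_m\|\cosh(\theta w(a_m)B_{a_m})\|\le qe^{\theta^2v/2}.
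\]
By Jensen's inequality and optimization over $\theta$, we obtain $\E_\epsilon\sup_\rho|\tr\rho Y|\le\sqrt{2v(h+\log2)}\le2\sqrt{vh}$. Finally, $\E\sqrt v\le\sqrt M\|w\|_\mu$.
\end{proof}

\begin{proposition}\label{prop_dev}
Let $t\ge0$ and $\Lambda=h\log L+t$. With probability at least $1-e^{-t}$, every $\rho\in\mS_h$ satisfies
\[
|\Delta(f_\rho^2)|\le C\big(\|f_\rho\|_\mu+L^{-1}\big)\sqrt{\Lambda/M}+C\Lambda/M.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: telescoping.} With the functions of Lemma \ref{lem_descent},
\begin{equation}\label{eq_telescope}
f_\rho^2=\sum_{j=1}^J\varphi_{j,\rho}+(f_\rho-u_J)^2,
\end{equation}
where
\[
\varphi_{j,\rho}=(f_\rho-u_{j-1})^2-(f_\rho-u_j)^2=w_j\,(2f_\rho-u_{j-1}-u_j).
\]
Properties 3 and 4 give
\begin{equation}\label{eq_phi}
|\varphi_{j,\rho}|\le9\lambda_j|w_j|\le81\lambda_j^2.
\end{equation}

\emph{Step 2: one word.} Fix a word $\gamma$ that occurs as $\gamma_j$ for some state. Let $\mS_h(\gamma)$ be the set of $\rho\in\mS_h$ with $\gamma_j=\gamma$. This set does not depend on the sample. The index $j$ and the functions $u_{j-1},u_j,w_j$ are the same for all of its members. Put $Z_\gamma=\sup_{\rho\in\mS_h(\gamma)}|\Delta\varphi_{j,\rho}|$, and pick any $\rho_0\in\mS_h(\gamma)$. On $\mS_h(\gamma)$,
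\[
\varphi_{j,\rho}=\varphi_{j,\rho_0}+2w_jf_\rho-2w_jf_{\rho_0}.
\]
We bound the first term through its variance, using \eqref{eq_phi}, and the other two by Lemma \ref{lem_linear}. This gives
\[
\E Z_\gamma\le9\lambda_j\|w_j\|_\mu/\sqrt M+16\|w_j\|_\mu\sqrt{h/M}\le21\|w_j\|_\mu\sqrt{h/M}.
\]
Let $x_\gamma=|\gamma|\log(4L+2)+t+1$. By (T1) and \eqref{eq_phi}, with probability at least $1-e^{-x_\gamma}$,
\begin{equation}\label{eq_word}
Z_\gamma\le C\Big(\|w_j\|_\mu\sqrt{h/M}+\lambda_j\|w_j\|_\mu\sqrt{x_\gamma/M}+\lambda_j^2x_\gamma/M\Big).
\end{equation}

\emph{Step 3: all words.} There are $(2L+1)^\ell$ words of length $\ell\ge1$, so $\sum_\gamma e^{-x_\gamma}\le e^{-t-1}$. Outside an event of this probability, \eqref{eq_word} holds for every $\gamma$. For any $\rho$, properties 2 and 4 give
\[
\sum_j\lambda_j^2x_{\gamma_j}\le C\Lambda,\qquad\sum_j\|w_j\|_\mu^2\le108\|f_\rho\|_\mu^2.
\]
We also have $Jh\le C\Lambda$. Summing \eqref{eq_word} over $j$ and applying Cauchy--Schwarz to the first two terms yields
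\[
\sum_j|\Delta\varphi_{j,\rho}|\le C\|f_\rho\|_\mu\sqrt{\Lambda/M}+C\Lambda/M.
\]

\emph{Step 4: the remainder.} By Hoeffding's inequality and a union bound over the $2^L$ sign functions on $[L]$, we have $\sum_a|\mu_M(a)-\mu(a)|\le\sqrt{2(L+t+1)/M}$ except with probability $e^{-t-1}$. Since $(f_\rho-u_J)^2\le9L^{-2}$, the last term of \eqref{eq_telescope} then contributes at most $CL^{-1}\sqrt{\Lambda/M}$. The total failure probability is at most $2e^{-t-1}\le e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Since $\|W_a\|\le1$, we may assume $\kappa\le\sqrt d$. Take $q=2d$, $L=d^2$, and $\mu$ uniform. For $z\in\{1,\ii\}$, define the traceless Hermitian contractions
\[
B_a^z=\frac{\sqrt d}\kappa\begin{pmatrix}0&zW_a\\\overline zW_a^\dagger&0\end{pmatrix}.
\]
Let $X/\sqrt r=\sum_ks_kx_ky_k^\dagger$ be a singular value decomposition, so that $\sum_k s_k\le1$ and $\sum_k s_k^2\le1/r$. The vectors $\psi_k=(x_k,y_k)/\sqrt2\in\C^{2d}$ are orthonormal. Consider the density matrix
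\[
\rho=\sum_ks_k\psi_k\psi_k^\dagger+\Big(1-\sum_ks_k\Big)\frac I{2d}.
\]
It satisfies $\tr\rho^2\le2/r+1/d\le3/r$. By Jensen's inequality,
\[
\Dv(\rho\|I/q)\le\log(q\tr\rho^2)\le\log(6d/r)=:h.
\]

A direct computation gives $f^z(a):=\tr(B_a^z\rho)=\frac{\sqrt d}{\kappa\sqrt r}\re\ip{zW_a,X}$. Hence $\|f^z\|_\mu^2\le(\kappa^2rd)^{-1}$ by Parseval's identity, and
\[
\|\mA X\|_2^2-\|X\|_F^2=\kappa^2rd\sum_{z\in\{1,\ii\}}\Delta\big((f^z)^2\big).
\]
Apply Proposition \ref{prop_dev} to both families, with $t+\log2$ in place of $t$. Since $L^{-1}\le(\kappa^2rd)^{-1/2}$ and $\kappa^2rd\Lambda/M\le C\beta^2$, the first claim follows. For the second, take $t=\log d$ and use $\|X\|_1\le\sqrt r\|X\|_F$ for $\rank X\le r$.
\end{proof}

\subsection{Lower bound}

Let $d=2^\nu$. We label the Pauli matrices by $a\in\F_2^{2\nu}$ in the usual way. Then $P_aP_b$ is proportional to $P_{a+b}$, and $P_a,P_b$ commute exactly when the symplectic product of $a$ and $b$ vanishes. For $1\le k\le\nu$, let $\mI_k$ be the set of $k$-dimensional isotropic subspaces, that is, those on which the symplectic form is zero.

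For $S\in\mI_k$, put $S^*=S\setminus\{0\}$, fix a basis $b_1,\dots,b_k$, and define
\begin{equation}\label{eq_tau}
\tau_\pm^S=\frac1d(I\pm P_{b_1})\prod_{i=2}^k(I+P_{b_i}).
\end{equation}
These are density matrices of rank $d/2^k$ with orthogonal ranges. Their Pauli expansions are supported on $S$. Their difference has $2^{k-1}$ nonzero Pauli coefficients, which have equal modulus and labels in $S^*$.

\begin{theorem}\label{thm_lower}
Let $\mA$ be given by \eqref{eq_A} with the scaled Pauli basis.
\begin{enumerate}
\item Let $1\le r\le d$ and $k=\max\{1,\lceil\log_2(d/r)\rceil\}$. Fix $\mG\subset\mI_k$ with $|\mG|\ge|\mI_k|/4$. If $M\le\Gamma(r,d)/128$, then with probability at least $1-C\log d/\sqrt d$ there is $S\in\mG$ with $\mA\tau_+^S=\mA\tau_-^S$. These two states have rank at most $r$.
\item Let $2\le r\le d$ and $M\ge1$. With probability at least $1-Cd^{-c}$,
\[
\delta_r\ge\frac12\min\Big\{1,\sqrt{\Gamma(r,d)/(128M)}\Big\}.
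\]
\end{enumerate}
\end{theorem}

The proof compares a uniform sample with one in which a hidden subspace is undersampled. We start with the overlap of two subspaces.

\begin{lemma}\label{lem_overlap}
If $S,T$ are independent and uniform in $\mI_k$, then $\PP(\dim(S\cap T)\ge j)\le24\cdot2^{-2j(\nu-k)-j^2/2}$ for $1\le j\le k$.
\end{lemma}
\begin{proof}
Counting ordered bases and using $\prod_{i\ge1}(1-4^{-i})\ge2/3$, we get
\[
|\mI_j|=\prod_{i=0}^{j-1}\frac{2^{2\nu-i}-2^i}{2^j-2^i}\ge\frac23\,2^{2\nu j-j(j-1)/2-j^2}.
\]
The number $g$ of $j$-dimensional subspaces of $\F_2^k$ is at most $4\cdot2^{j(k-j)}$. The symplectic group acts transitively on $\mI_j$ by Witt's theorem, so each member of $\mI_j$ lies in $S$ with probability $g/|\mI_j|$. By a union bound, the probability in question is at most $g^2/|\mI_j|\le24\cdot2^{-2j(\nu-k)-j(j+1)/2}$.
\end{proof}

Let $\mu$ be the uniform distribution on $\F_2^{2\nu}$, and put $p=\mu(S^*)=(2^k-1)/d^2\le1/4$. For $0<\theta\le1$, the function
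\[
\ell_S=1-\theta\,\frac{\mathbf 1_{S^*}-p}{1-p}
\]
is a probability density with respect to $\mu$, and it equals $1-\theta$ on $S^*$. Let $\QQ_S$ be the law of $M$ iid labels with this density.

\begin{lemma}\label{lem_planted}
Let $\mG\subset\mI_k$ with $|\mG|\ge|\mI_k|/4$, and let $\QQ$ be the average of $\QQ_S$ over $S\in\mG$. If
\begin{equation}\label{eq_planted}
\theta^2M2^k/d^2\le\nu k/32,
\end{equation}
then the total variation distance between $\QQ$ and $\mu^{\otimes M}$ is at most $C\nu/\sqrt d$.
\end{lemma}
\begin{proof}
If $\dim(S\cap T)=j$, then
\[
0\le\mu(\ell_S\ell_T)=1+\theta^2\,\frac{(2^j-1)/d^2-p^2}{(1-p)^2}\le1+\frac{2\theta^2(2^j-1)}{d^2}.
\]
Thus $\mu(\ell_S\ell_T)^M\le1$ for $j=0$. For $j\ge1$, condition \eqref{eq_planted} gives $\mu(\ell_S\ell_T)^M\le e^{y_j}$ with $y_j=\nu k2^{j-k}/16$.

For integers $1\le j\le k$, we have $k2^{-k}\le j2^{-j}$ and $k^22^{-k}\le\frac94j^22^{-j}$. Writing $\nu k=(\nu-k)k+k^2$, we obtain
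\[
y_j\le\tfrac1{16}j(\nu-k)+\tfrac9{64}j^2,\qquad\text{hence}\qquad e^{y_j}\le2^{j(\nu-k)+j^2/4}.
\]
Now draw $S,T$ independently and uniformly from $\mG$. This increases the probabilities in Lemma \ref{lem_overlap} by a factor of at most $16$. Using $e^y-1\le ye^y$,
\[
\chi^2(\QQ\|\mu^{\otimes M})=\E_{S,T}\,\mu(\ell_S\ell_T)^M-1
\le24\,\nu k\,2^{-k}\sum_{j=1}^k2^{-j(\nu-k)}\,2^{j-j^2/4}\le C\nu^22^{-\nu}.
\]
The total variation distance is at most $\frac12\sqrt{\chi^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
1. We have $d/r\le2^k\le2d/r$, $k\ge\frac12\log(ed/r)$ and $\nu\ge\log d$. So \eqref{eq_planted} holds with $\theta=1$. Under $\QQ_S$, no label lies in $S^*$, and therefore $\mA\tau_+^S=\mA\tau_-^S$. The event in the statement thus has $\QQ$-probability one, and Lemma \ref{lem_planted} finishes the proof.

2. Take $k=\lceil\log_2(2d/r)\rceil\in[1,\nu]$ and $\mG=\mI_k$. Put $m_0=M2^{k-1}/d^2$ and $\theta^2=\min\{1,\nu k/(64m_0)\}$, so that \eqref{eq_planted} holds. The matrix $X=\tau_+^S-\tau_-^S$ has rank $2d/2^k\le r$. If $R$ of the sampled labels lie in its Pauli support, then $\|\mA X\|_2^2=\|X\|_F^2\,R/m_0$.

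Under $\QQ_S$, the count $R$ is binomial with mean $(1-\theta)m_0$. If $\theta=1$, then $R=0$. Otherwise Bernstein's inequality gives
\[
\QQ_S\big(R>(1-\theta/2)m_0\big)\le e^{-\theta^2m_0/8}=e^{-\nu k/512}\le d^{-c}.
\]
Hence $\QQ(\delta_r\ge\theta/2)\ge1-d^{-c}$, and Lemma \ref{lem_planted} transfers this to uniform labels. Finally, $m_0\le2M/(rd)$ and $\nu k\ge\log d\log(ed/r)$, so $\nu k/(64m_0)\ge\Gamma(r,d)/(128M)$.
\end{proof}

\section{Measurement design and algorithms}\label{sec_design}

We return to superoperators, and assume that an upper bound $r$ on the rank is known.

\subsection{Random measurement design}
For independent pairs $(\rho_m,O_m)$, we rescale \eqref{eq_data} as
\begin{equation}\label{eq_scaled}
\mA\bK=\frac{N^2}{\sqrt M}\big(\ip{\overline\rho_m\otimes O_m,\bK}\big)_{m=1}^M,\qquad y=\frac{N^2}{\sqrt M}\,b.
\end{equation}
In the random design of \cite{LL}, $N=2^n$, and $\rho_m,O_m$ are independent uniform scaled Pauli matrices. Since $\overline P=\pm P$, this is \eqref{eq_A} with $d=N^2$, up to known signs.

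\begin{theorem}\label{thm_random}
Consider the random Pauli design, and let $1\le r\le N^2$.
\begin{enumerate}
\item If $M\ge C\,\Gamma(r,N^2)$, then with probability at least $1-N^{-2}$ the iteration \eqref{eq_svp} recovers every $\mK$ of rank at most $r$ from noiseless data. On the same event, for iid $\mathcal N(0,\sigma^2)$ noise,
\[
\|X_i-\bK\|_F\le2^{-i}\|\bK\|_F+C\sigma N^3\sqrt{r/M}
\]
with probability at least $1-e^{-N^2}$ over the noise.
\item If $M\le\Gamma(r,N^2)/128$, then with probability at least $1-C\log N/N$ there are two channels of Kraus rank at most $r$ with orthogonal Choi matrices and the same noiseless data. On this event, two distinct Lindbladians with at most $r$ jump operators also have the same noiseless data.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Since $\Gamma(\min\{3r,d\},d)\le3\Gamma(r,d)$, Theorem \ref{thm_upper} gives $\delta_{3r}\le1/4$. Apply Lemma \ref{lem_recovery} with $\tilde\sigma=\sigma N^2/\sqrt M$.

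2. Split the label space into input and output parts, $\F_2^{2n}\oplus\F_2^{2n}$. Let $\mG$ consist of those $S\in\mI_k$ that contain no vector $(a,0)$ with $a\ne0$. The graph of every symplectic map of $\F_2^{2n}$ belongs to $\mI_{2n}$ and has this property. The fraction of such graphs is
\[
\frac{|\mathrm{Sp}(2n,\F_2)|}{|\mI_{2n}|}
=\frac{2^{n^2}\prod_{i=1}^n(4^i-1)}{\prod_{i=1}^{2n}(2^i+1)}
=\frac{\prod_{i=1}^n(1-4^{-i})}{\prod_{i=1}^{2n}(1+2^{-i})}
\ge\frac{2/3}{\frac32\sqrt e}>\frac14.
\]
A uniform $k$-dimensional subspace of a uniform member of $\mI_{2n}$ is uniform in $\mI_k$. Hence $|\mG|\ge|\mI_k|/4$ for every $k$.

Take $S\in\mG$ from part 1 of Theorem \ref{thm_lower}, and put $\bK_\pm=N\tau_\pm^S\succeq0$. Every nonidentity term of \eqref{eq_tau} has a traceless output factor, so $\tr_2\bK_\pm=I$. Thus $\bK_\pm$ are the Choi matrices of two channels $\mV_\pm$ as required. The maps $\mV_\pm-\mathrm{id}$ are Lindbladians with $H=0$, whose jump operators are the Kraus operators of $\mV_\pm$.
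\end{proof}

Lang and Lu observed numerically that generic states and observables need fewer measurements than Pauli ones. Together with Theorem \ref{thm_random}, the next result proves such a separation for uniform recovery.

\begin{theorem}\label{thm_generic}
Let $\rho_m$ be Haar-random pure states and $O_m=G_m/N$ with $G_m$ standard Gaussian Hermitian, all independent. If $M\ge CrN^2$, the following holds with probability at least $1-e^{-cM}$. For every $\mK$ of rank at most $r$ and all noise with $\|\xi\|_2\le\sigma\sqrt M$, trace norm minimization as in Lemma \ref{lem_recovery}, with $\varepsilon=\sigma N^2$, gives $\|\widehat\bK-\bK\|_F\le C\sigma N^2$.
\end{theorem}
\begin{proof}
Let $\bA_m=N\overline\rho_m\otimes G_m$, and let $T$ be the set of Hermitian $Z$ with $\|Z\|_F=1$ and $\|Z\|_1\le\sqrt{8r}$. Write $\overline\rho_1=gg^\dagger/\|g\|_2^2$ for a standard complex Gaussian vector $g$. Then $R=\|g\|_2^2/N$ is independent of $\bA_1$, and $\E R^2\le3/2$.

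Fix $Z\in T$. The variable $\zeta=R\ip{\bA_1,Z}=\ip{gg^\dagger\otimes G_1,Z}$ is a real Gaussian polynomial of degree three. Hypercontractivity gives $\E\zeta^4\le9^3(\E\zeta^2)^2$. Since $\E R^4\ge(\E R^2)^2$, the same inequality holds for $\ip{\bA_1,Z}$. Expand $Z=\sum_iX_i\otimes F_i$ in an orthonormal Hermitian basis $F_i$. Then $\E\zeta^2=\sum_i(\|X_i\|_F^2+(\tr X_i)^2)\ge1$, so $\E\ip{\bA_1,Z}^2\ge2/3$. The Paley--Zygmund inequality now gives $\PP(|\ip{\bA_1,Z}|\ge1/2)\ge c$.

For $M\ge N$, the covariance bound for subgaussian vectors \cite[Section 4.7]{Vershynin} gives $\E\|\sum_m\overline\rho_m\|\le CM/N$. Since $\overline\rho_m^2=\overline\rho_m$, (T3) yields
\[
\E\sup_{Z\in T}\sum_m\epsilon_m\ip{\bA_m,Z}\le\sqrt{8r}\,\E\Big\|\sum_m\epsilon_m\bA_m\Big\|\le CN\sqrt{rM}.
\]
Apply (T2) with $a=1/4$ and $t$ a small multiple of $\sqrt M$. For $M\ge CrN^2$, it shows that $\inf_{Z\in T}\|\mA Z\|_2\ge c$. Part 2 of Lemma \ref{lem_recovery} completes the proof.
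\end{proof}

\subsection{Blockwise measurement design}
The blockwise design of \cite{LL} uses $3N-2$ input states whose span contains $E_{11},\dots,E_{1N}$. Every output is measured with the same $M_O$ iid scaled Pauli observables, so $M=(3N-2)M_O$. Linear combinations of the data give $\mA\bK_{1l}$ for each $l$, where $\mA$ is \eqref{eq_A} with $d=N$. Completing $\bK$ from this block row relies on the following condition.

\begin{assumption}[\cite{LL}]\label{asmp}
$\rank\bK_{11}=\rank\bK$.
\end{assumption}

\begin{theorem}\label{thm_block}
Let $N=2^n$ and $1\le r\le N$.
\begin{enumerate}
\item If $M_O\ge C\,\Gamma(r,N)$, then with probability at least $1-1/N$ every $\mK$ of rank at most $r$ that satisfies Assumption \ref{asmp} can be recovered from its noiseless data.
\item If $r\ge2$ and $M_O\le\Gamma(r,N)/256$, then with probability at least $1-C\log N/\sqrt N$ there are two distinct channels of Kraus rank at most $r$ that satisfy Assumption \ref{asmp} and have the same noiseless data for every input state.
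\end{enumerate}
\end{theorem}
\begin{proof}
1. Each block has rank at most $r$, so Theorem \ref{thm_upper} and iteration \eqref{eq_svp} recover $\bK_1=[\bK_{11},\dots,\bK_{1N}]$. By Assumption \ref{asmp}, Lemma \ref{lem_nystrom} applies with $\Omega=e_1\otimes I$. It gives $\bK=\bK_1^\dagger\bK_{11}^+\bK_1$.

2. Since $\Gamma(r,N)\le2\Gamma(r-1,N)$, Theorem \ref{thm_lower} provides distinct states $\tau_\pm$ of rank at most $r-1$ with $\mA\tau_+=\mA\tau_-$. Choose a unitary $U$ such that $Ue_1$ lies in neither of their ranges. Put $V=U\operatorname{diag}(2^{-1/2},1,\dots,1)$ and
\[
\mV_\pm(\rho)=V\rho V^\dagger+\tfrac12\rho_{11}\tau_\pm.
\]
These are channels of Kraus rank at most $1+\rank\tau_\pm$. Their leading blocks $\frac12(UE_{11}U^\dagger+\tau_\pm)$ have exactly this rank, so Assumption \ref{asmp} holds. The difference of the outputs is $\frac12\rho_{11}(\tau_+-\tau_-)$, which lies in $\ker\mA$.
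\end{proof}

\begin{remark}
The landscape results of \cite{LL} use their lower bounds on $M$ and $M_O$ only to obtain the RIP. Theorem \ref{thm_upper} can therefore replace Liu's theorem there, including in the parallel and joint first-row formulations. We use \eqref{eq_svp} in place of alternating least squares because its convergence follows from the RIP alone.
\end{remark}

\subsection{Anchored blockwise measurement design}
Assumption \ref{asmp} excludes some simple processes. For $N\ge3$, the Kraus operators $E_{12}$, $E_{13}$ and $I-E_{22}-E_{33}$ describe the decay of two levels to the ground state. This channel has rank three, but all its diagonal blocks have rank one. The first block row only probes inputs of the form $e_1e_l^\dagger$. We replace the fixed vector $e_1$ by random \emph{anchors}, on both the input and the output side.

An anchor pair consists of independent uniform unit vectors $\phi,\chi\in\C^N$. For $l,a\in[N]$ and $p,q\in\{0,1,2,3\}$, put
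\[
u_{lp}=e_l+\ii^p\phi,\qquad v_{aq}=\chi+\ii^qe_a.
\]
We prepare the $4N$ pure states $u_{lp}/\|u_{lp}\|_2$. Every output is measured with the same $4N$ observables, namely the projectors onto the vectors $v_{aq}$. Denote the $16N^2$ results by $b_{lp,aq}$.

Polarization gives $e_l\phi^\dagger=\frac14\sum_p\ii^pu_{lp}u_{lp}^\dagger$ and $\chi e_a^\dagger=\frac14\sum_q\ii^qv_{aq}v_{aq}^\dagger$. In the absence of noise, therefore,
\begin{equation}\label{eq_polar}
(e_l\otimes e_a)^\dagger\bK(\overline\phi\otimes\chi)=\tr\big[\chi e_a^\dagger\,\mK(e_l\phi^\dagger)\big]
=\sum_{p,q}\ii^{p+q}\,\frac{\|u_{lp}\|_2^2\|v_{aq}\|_2^2}{16}\,b_{lp,aq}.
\end{equation}
One anchor pair thus reveals the vector $\bK z$, where $z=N\,\overline\phi\otimes\chi$. Algorithm \ref{alg} uses two independent groups of such vectors.

\begin{algorithm}[ht]
\caption{Reconstruction from anchored blocks.}\label{alg}
\textbf{Input:} Rank bound $r$, independent anchor pairs $(\phi_j,\chi_j)_{j=1}^{2s}$ with $s\ge r$, and their data.\\
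\textbf{Output:} Estimated Choi matrix $\widehat\bK$.
\begin{algorithmic}[1]
\STATE Set $z_j=N\,\overline\phi_j\otimes\chi_j$, $\Omega=s^{-1/2}[z_1,\dots,z_s]$ and $\Psi=s^{-1/2}[z_{s+1},\dots,z_{2s}]$.
\STATE Form estimates $Y$ of $\bK\Omega$ and $Y'$ of $\bK\Psi$ by \eqref{eq_polar}.
\STATE Let the columns of $Q$ be $r$ leading left singular vectors of $Y$.
\RETURN $\widehat\bK=Q(\Psi^\dagger Q)^+(Y')^\dagger$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm_anchor}
Let $1\le r\le N^2$, and fix any Hermiticity-preserving $\mK$ of rank at most $r$.
\begin{enumerate}
\item In the noiseless case, $r$ anchor pairs suffice, so $M=16rN^2$. With $\Omega=[z_1,\dots,z_r]$ and $Y=\bK\Omega$, we have $\bK=Y(\Omega^\dagger Y)^+Y^\dagger$ almost surely.
\item Suppose the noise $\xi$ is independent of the anchors. Let $0<\eta<1$ and $s\ge C(r+1/\eta)$, so $M=32sN^2$. With probability at least $1-\eta$, Algorithm \ref{alg} satisfies
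\[
\|\widehat\bK-\bK\|_F\le CN^2\|\xi\|_2/\sqrt M.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let the columns of $U$ be an orthonormal basis of the range of $\bK$.

1. Suppose $U^\dagger z_1,\dots,U^\dagger z_{j-1}$ do not span $\C^{\rank\bK}$, and take $v\ne0$ orthogonal to them. Then $(Uv)^\dagger z_j$ is a nonzero bilinear form in $(\overline\phi_j,\chi_j)$, so it is nonzero almost surely. The span therefore grows at each step until it is full, and Lemma \ref{lem_nystrom} applies.

2. We have $\E\phi\phi^\dagger=I/N$, and $\E(\phi\phi^\dagger)^{\otimes2}$ is $\frac2{N(N+1)}$ times the projector onto the symmetric subspace. Hence $\E zz^\dagger=I$ and $\E(zz^\dagger)^{\otimes2}\preceq4I$. For every fixed matrix or vector $R$, this gives
\begin{equation}\label{eq_moments}
\E\|z^\dagger R\|_2^2=\|R\|_F^2,\qquad\E\|z^\dagger R\|_2^4\le4\|R\|_F^4.
\end{equation}
By phase invariance, $\E(\re z^\dagger Uv)^2=\|v\|_2^2/2$. So (T4) applies to $U^\dagger z$, viewed as a real vector of dimension at most $2r$. Adding its conclusions for $v$ and $\ii v$ shows that, with probability at least $1-\eta/3$,
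\begin{equation}\label{eq_inj1}
\|\Omega^\dagger Uv\|_2^2\ge\tfrac12\|v\|_2^2\quad\text{for all }v.
\end{equation}

Condition on $\xi$ and the first $s$ anchor pairs. This fixes $Q$ and $R=(I-QQ^\dagger)\bK$. Repeat the preceding argument for $\Psi$ and $Q$, and apply Chebyshev's inequality with \eqref{eq_moments}. With probability at least $1-2\eta/3$,
\begin{equation}\label{eq_inj2}
\|\Psi^\dagger Qv\|_2^2\ge\tfrac12\|v\|_2^2\quad\text{for all }v,\qquad\|\Psi^\dagger R\|_F^2\le2\|R\|_F^2.
\end{equation}

Write $Y=\bK\Omega+E$ and $Y'=\bK\Psi+F$. Since $\rank(\bK\Omega)\le r$, the choice of $Q$ gives $\|(I-QQ^\dagger)Y\|_F\le\|E\|_F$. Thus $\|R\Omega\|_F\le2\|E\|_F$. As $R=RUU^\dagger$, \eqref{eq_inj1} implies $\|R\|_F\le2\sqrt2\|E\|_F$. By \eqref{eq_inj2}, $\Psi^\dagger Q$ has full column rank, so
\[
\widehat\bK-\bK=-R+Q(\Psi^\dagger Q)^+(\Psi^\dagger R+F^\dagger),\qquad
\|\widehat\bK-\bK\|_F\le3\|R\|_F+\sqrt2\|F\|_F.
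\]
The $16$ coefficients in \eqref{eq_polar} have modulus at most one, and different entries use different measurements. Hence $\|E\|_F^2+\|F\|_F^2\le16N^2\|\xi\|_2^2/s=512N^4\|\xi\|_2^2/M$.
\end{proof}

\begin{remark}[Optimality and complexity]
Hermitian $N^2\times N^2$ matrices of rank $r$ form a manifold of real dimension $2rN^2-r^2\ge rN^2$. The order $rN^2$ in Theorems \ref{thm_generic} and \ref{thm_anchor} therefore cannot be improved. The error bound of Theorem \ref{thm_anchor} covers the whole matrix $\bK$ and involves no condition number or spectral gap. For Gaussian noise and $M\asymp rN^2$ it is $O(\sigma N^2)$, which is the rate $\sigma N^3\sqrt{r/M}$ of Theorem \ref{thm_random} at that value of $M$. For $s=O(r)$, Algorithm \ref{alg} returns $\widehat\bK$ in factored form in $O(r^2N^2)$ operations.
\end{remark}

\section{Conclusion}\label{sec_conclusion}
We have determined the RIP constant of iid Pauli measurements up to absolute factors. This settles the order of the number of measurements needed for uniform recovery in the random and first-row designs of \cite{LL}. With generic or anchored measurements, the count drops to the number of free parameters, up to a constant.

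The lower bounds concern uniform recovery from labels sampled with replacement. They do not rule out smaller counts for one fixed target or for a carefully chosen set of Pauli observables. The two designs without logarithms use Haar-random states, which are harder to prepare than Pauli eigenstates, and the anchored guarantee is not uniform. We have not optimized the constants or tested the designs numerically. A natural next problem is to find a blockwise design that is uniform, efficiently implementable, and uses $O(rN^2)$ measurements.

\end{document}
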